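\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\numberwithin{Thm}{section}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\AC}{\mathcal{AC}}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{A short proof of the Heegaard genus bounds for the complexity of fibered knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cengiz proved that a fibered knot of genus at least two has complexity at most $3$ in $S^3$ and $S^1\times S^2$, at most $4$ in a lens space, and at most $2g+2$ in a manifold of Heegaard genus $g\ge 2$ unless it induces the unique minimal genus splitting. We give a short proof with the same constants. It uses two counts of saddles and makes no use of strong irreducibility. We also recover the companion theorem on stabilizations.
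\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed, connected, orientable three-manifold and let $K\subset M$ be a \emph{fibered knot}. Thus $M\setminus K$ fibers over $\R/2\pi\mathbb Z$ by a map $\theta$ which is the angular coordinate near $K$. The closures $\Sigma_\theta$ of the fibers are the \emph{pages}. We fix a compact surface $\Sigma$ and a map $\Sigma\times\R\to M$ which takes $\Sigma\times\{\theta\}$ homeomorphically onto $\Sigma_\theta$, is independent of $\theta$ on $\partial\Sigma$, and identifies $(x,\theta)$ with $(\phi(x),\theta+2\pi)$. The homeomorphism $\phi$ is the \emph{monodromy}. We always assume that $\Sigma$ has genus at least two.

A simple closed curve in $\Sigma$ is \emph{trivial} if it bounds a disk, \emph{peripheral} if it is parallel to $\partial\Sigma$, and \emph{essential} otherwise. A properly embedded arc is \emph{essential} unless it cuts off a disk. Mark a point $Z\in\partial\Sigma$, and consider arcs up to isotopies in which the endpoints avoid $Z$. The complexes $\A$, $\C$ and $\AC$ have as vertices the classes of essential arcs, of essential curves, and of both. Their edges join classes with disjoint representatives. The \emph{complexity} $d_\A(\phi)$ is the least distance that $\phi$ moves a vertex of $\A$, and likewise for $d_\C(\phi)$ and $d_{\AC}(\phi)$. These numbers do not depend on the position of $Z$, and $d_{\AC}(\phi)\le\min\{d_\A(\phi),d_\C(\phi)\}$. Forgetting $Z$ cannot increase distances, so all upper bounds below hold in the unmarked complexes too.

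The union of two distinct pages is a Heegaard surface of $M$. We denote it by $Q$ and say that it is \emph{induced} by $K$. Schleimer conjectured that the complexity of a fibered knot is bounded in terms of $M$ alone (see \cite{Cengiz,Stas}). The purpose of this paper is to simplify the proof of the following result in that direction.

\begin{Thm}[Cengiz {\cite[Theorem 1.2]{Cengiz}}]\label{Main}
The monodromy $\phi$ of a fibered knot $K\subset M$ of genus at least two has the following properties.
\begin{enumerate}
\item For $M\cong S^3$, we have $d_\A(\phi)\le 3$.
\item For $M\cong S^1\times S^2$, we have $d_\A(\phi)\le 3$.
\item For a lens space $M$, we have $d_\A(\phi)\le 4$.
\item If $M$ has Heegaard genus $g\ge 2$ and $d_{\AC}(\phi)>2g+2$, then every genus $g$ Heegaard surface of $M$ is isotopic to $Q$.
\end{enumerate}
\end{Thm}

A short additional argument gives the companion result.

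\begin{Thm}[Cengiz {\cite[Theorem 1.3]{Cengiz}}]\label{Stab}
Suppose that $M$ has Heegaard genus $g\ge2$ and that $d_{\AC}(\phi)>2h+2$ for an integer $h>g$. Then every Heegaard surface of genus $g'$, with $g<g'\le h$, is a stabilization of the minimal genus surface $Q$.
\end{Thm}

The model for these theorems is the work of Bachman and Schleimer \cite{BS} on closed surface bundles, where one follows curves of intersection across saddles; Stas \cite{Stas} treats essential surfaces in bundles with boundary. Johnson \cite{JohnsonOB} gave a version for open books with $4g+4$ in place of $2g+2$. The proof of Part (4) in \cite{Cengiz} has four cases. The Heegaard surface may be weakly reducible, or $K$ may fail to be isotopic into it, or $K$ may lie on a strongly irreducible surface as a non-primitive or a primitive curve.

We keep two ingredients of that proof. One is thin position with high and low disks, due to Gabai \cite{Gabai} and Gordon--Luecke \cite{GL}. The other is the averaging of a saddle count over the endpoints of arcs, which Cengiz adapted from \cite{JohnsonOB}; Ito and Kawamuro \cite{IK} use similar counts to bound twisting. There are two main simplifications.

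First, we bound the distance that an arc moves at a critical page by the number of its passes through saddles. This holds however many saddles the page contains. A single inequality then replaces the analysis of entangled saddles in \cite{Cengiz} and the cases that follow it.

Second, we treat all one-bridge knots together, by asking which side of a level surface contains a spine of a page. These labels are adapted from Johnson's ``mostly above'' and ``mostly below'', and the argument follows his spanning method for pairs of Heegaard splittings \cite{JohnsonFlip}. The complement of the spines of two pages is $Q\times\R$, so a minimal genus Heegaard surface that separates them must be $Q$. An unlabelled level is handled by a saddle count which assumes nothing about compressing disks. As a result, Theorem \ref{Main} needs neither the Casson--Gordon theorems, nor the no-nesting lemma, nor primitive or disk-busting curves.

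\section{Outline and proof of the main theorem}

\noindent\textbf{Notation.} We write $g(S)$ for the genus of a surface $S$. We freely use three standard facts: the interior of a page is $\pi_1$-injective in $M\setminus K$, the manifold $M\setminus K$ is irreducible, and $K$ does not bound a disk.

A \emph{sweepout} for a Heegaard surface $P$ is a function $f:M\to[0,1]$ such that $f^{-1}(0)$ and $f^{-1}(1)$ are core graphs of the two handlebodies, and $f$ is the projection $P\times(0,1)\to(0,1)$ elsewhere. We put $P_t=f^{-1}(t)$, $U_t=f^{-1}[0,t)$ and $V_t=f^{-1}(t,1]$.

\begin{Def}
The knot $K$ is \emph{one-bridge} with respect to $P$ if it can be isotoped off the core graphs so that $f|_K$ is a Morse function with two critical points. A \emph{spine} of a page is a graph in its interior whose complement is a half-open collar of the boundary.
\end{Def}

Section \ref{Counts} contains the two saddle counts. The first has the following consequence.

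\medskip
\noindent\textbf{Corollary \ref{Sphere}.} \emph{If $M$ is reducible, then $d_\A(\phi)\le3$.}
\medskip

In Section \ref{Thin} we combine the first count with thin position.

\medskip
\noindent\textbf{Theorem \ref{ThinThm}.} \emph{Let $P$ be a Heegaard surface of genus $g$. If $g=0$, then $d_\A(\phi)\le3$. If $g=1$, then $d_\A(\phi)\le4$. If $g\ge2$ and $K$ is not one-bridge with respect to $P$, then $d_\A(\phi)\le 2g+2$.}
\medskip

In Section \ref{OneBridge} we apply the second count to one-bridge knots.

\medskip
\noindent\textbf{Theorem \ref{BridgeThm}.} \emph{Let $K$ be one-bridge with respect to a Heegaard surface $P$ of genus $g$. If $d_\C(\phi)>2g+2$, then $P$ is isotopic to a surface that separates spines of two distinct pages.}

\medskip
\noindent\textbf{Lemma \ref{Product}.} \emph{If a closed connected surface $S$ separates spines $\Gamma,\Gamma'$ of two distinct pages, then $g(S)\ge g(Q)$. If equality holds, or if $S$ is incompressible in $M\setminus(\Gamma\cup\Gamma')$, then $S$ is isotopic to $Q$.}

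\begin{proof}[Proof of Theorem \ref{Main}]
Parts (1) and (3) are the cases $g=0,1$ of Theorem \ref{ThinThm}, and Part (2) follows from Corollary \ref{Sphere}. For Part (4), let $P$ be a Heegaard surface of genus $g$. Both $d_\A(\phi)$ and $d_\C(\phi)$ exceed $2g+2$. By Theorem \ref{ThinThm}, $K$ is one-bridge with respect to $P$. By Theorem \ref{BridgeThm}, we may assume that $P$ separates spines of two pages. Since $P$ has minimal genus, $g(P)\le g(Q)$. Hence $P$ is isotopic to $Q$ by Lemma \ref{Product}.
\end{proof}

Theorem \ref{Stab} is proved in Section \ref{Small}, which is not needed for Theorem \ref{Main}.

\section{Saddles and the Complexity}\label{Counts}

Let $S\subset M$ be a closed, connected, orientable surface transverse to $K$. A \emph{leaf} is a component of the intersection of $S$ with a page, and a \emph{transverse page} is a page transverse to $S$.

\begin{Def}
The surface $S$ is \emph{regular} if it has finitely many tangencies with the pages, each a center, a saddle or a birth-death point. A regular surface is \emph{generic} if it has no birth-death point and no page contains two tangencies. Following \cite{Cengiz}, a regular surface that meets $K$ is \emph{perfect} if all its arcs of intersection with transverse pages are essential in those pages.
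\end{Def}

Near a birth-death point, $S$ is a graph $\theta=\theta_0\pm x^2+y^3$. The level sets are arcs that move by an isotopy, so in counting we treat such a point as an ordinary point of a leaf.

We use Cerf's general position theorem \cite{Cerf} in the following form.

\begin{quote}
$(*)$ Suppose that the levels $P_t$, $a\le t\le b$, of a sweepout are transverse to $K$. After a small isotopy of the pages, supported away from $K$, all these levels are regular and all but finitely many are generic. An exceptional level fails to be generic at only one page, which contains either one birth-death point or two nondegenerate tangencies.
\end{quote}

\subsection{Counting with arcs}

We recall that two essential arcs $\alpha,\beta$ with $i$ crossings satisfy
\begin{equation}\label{surgery}
d_\A(\alpha,\beta)\le i+1.
\end{equation}
This follows by induction from the surgery of Hatcher \cite{Hatcher}. Follow $\beta$ from an endpoint to its first crossing with $\alpha$, and continue along either half of $\alpha$. After small isotopies, both resulting arcs miss $\alpha$ and cross $\beta$ fewer than $i$ times. At least one is essential, because $\alpha$ is homotopic to their concatenation.

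\begin{Prop}\label{Arcs}
If a perfect surface $S$ of genus $g$ meets $K$ in $2n$ points, then
$$d_\A(\phi)\le 4+\frac{4(g-1)}{n}.$$
\end{Prop}

\begin{proof}
We may assume that $Z\notin S$ and that $\Sigma_0$ is transverse. Let $\mathcal G$ be the set of leaves that meet $K$ and contain a saddle. A leaf $G\in\mathcal G$ is a connected graph in its page with $v(G)$ four-valent vertices. The corresponding parts $G^-$ and $G^+$ of the intersection in slightly earlier and later pages arise by smoothing all these vertices, in opposite ways. Let $\tau(G)$ be the total number of trivial curves in $G^-$ and $G^+$, and put $w(G)=v(G)-\tau(G)$.

\medskip
\noindent\textbf{Step 1.} $\sum_{G\in\mathcal G}w(G)\le 2g+2n-2$.

Let $Y\subset S$ be the union of all leaves that meet $K$ and the thin pieces of $S$ between $G^-$ and $G^+$, for $G\in\mathcal G$. This is a subsurface bounded by the closed components of the $G^\pm$. Its foliation by leaves has a radial singularity at each point of $S\cap K$ and has no centers. Thus $\chi(Y)=2n-\sum v(G)$. A disk component of $S\setminus Y$ misses $K$, so its boundary is trivial in its page. The other components have $\chi\le0$. Therefore $2-2g\le 2n-\sum v(G)+\sum\tau(G)$, as required.

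\medskip
\noindent\textbf{Step 2.} For $x\in G\cap K$, let $\alpha_x^\pm$ be the arc of $G^\pm$ ending at $x$. Then
$$\sum_{x\in G\cap K}d_\A(\alpha_x^-,\alpha_x^+)\le 4w(G).$$

This is a statement about a connected graph in $\Sigma$ and its two smoothings. Suppose that one smoothing, say $G^-$, contains a trivial curve $c$. Since $G$ is connected and $G^-$ also contains an arc, at some vertex $c$ faces a different component $c'$ of $G^-$. Replace $G$ by the graph in which this vertex is smoothed as in $G^+$. This leaves $G^+$ unchanged, and replaces $c$ and $c'$ by a band sum, which is isotopic to $c'$. The new graph is connected, and both $v$ and $\tau$ have dropped by one. Neither side of the inequality has changed. So we may assume that $\tau(G)=0$ and $w(G)=v(G)$. If $v(G)=0$, there is nothing to prove.

Otherwise draw $G^-$ and $G^+$ together near $G$. At each vertex they are disjoint, like the hyperbolas $xy=\pm\epsilon$. They need cross at most once along each edge, and not at all along an edge that ends on $\partial\Sigma$. If $\alpha_x^-$ makes $k_x$ passes through vertices, then it runs along $k_x+1$ edges, two of which end on $\partial\Sigma$. It therefore crosses $\alpha_x^+$ at most $k_x-1$ times, and $d_\A(\alpha_x^-,\alpha_x^+)\le k_x$ by \eqref{surgery}. Since $G^-$ passes each vertex twice and each arc has two ends, $\sum k_x\le4v(G)$.

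\medskip
\noindent\textbf{Step 3.} For each $x\in S\cap K$, follow the arc ending at $x$ as $\theta$ runs from $0$ to $2\pi$. It starts as an essential arc $\alpha_x$ and finishes as $\phi(\alpha_x)$. Its class changes only at leaves in $\mathcal G$. By the previous steps,
$$2n\,d_\A(\phi)\le\sum_x d_\A(\alpha_x,\phi(\alpha_x))\le4(2g+2n-2).$$
Dividing by $2n$ completes the proof.
\end{proof}

\begin{Lem}\label{Minimal}
If a regular surface $S$ meets $K$, and does so in the fewest points possible in its isotopy class, then $S$ is perfect.
\end{Lem}

\begin{proof}
Otherwise an outermost inessential arc $\alpha$ cuts a disk from a transverse page. Isotope $K$ across this disk onto $\alpha$, and then push $\alpha$ off $S$. This removes two points of $S\cap K$. Closed leaves inside the disk do not matter, since it is the knot that moves.
\end{proof}

\begin{Cor}\label{Sphere}
If $M$ is reducible, then $d_\A(\phi)\le3$.
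\end{Cor}

\begin{proof}
A sphere that bounds no ball must meet $K$. By Lemma \ref{Minimal} it can be made perfect, and Proposition \ref{Arcs} gives $d_\A(\phi)<4$.
\end{proof}

\subsection{Counting with curves}

Two parallel essential curves may merge into a trivial one and disappear. So we cannot follow a single curve once around the pages, and we use the graph of all essential leaves instead.

\begin{Prop}\label{Curves}
Let $S$ be a generic surface of genus $g$ that meets $K$ in at most two points. If every transverse page contains a leaf that is an essential arc or curve, then $d_\C(\phi)\le2g+2$.
\end{Prop}

\begin{proof}
If $S$ meets $K$, the two points have opposite signs. Tube $S$ along one of the arcs of $K\setminus S$. The result is an orientable surface of genus $g+1$ that misses $K$ and has no new tangencies. In each transverse page the arc of intersection is closed up along the boundary, so an essential arc becomes an essential curve. It therefore suffices to prove that $d_\C(\phi)\le 2g$ when $S\cap K=\emptyset$.

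Each leaf is now a point, a circle or a figure eight. The \emph{curves} of a leaf are the boundary components of its regular neighborhood in the page, taken up to isotopy. They are the classes of the nearby circle leaves. Curves of leaves in the same page are disjoint. Since $S$ is orientable, the neighborhood of a figure eight is a pair of pants. If one of its three curves is trivial, the other two are isotopic. If none is trivial, we call the figure eight a \emph{node}.

Let $R$ be the space of leaves that have an essential curve. It is a finite graph whose vertices are the nodes in it; we allow components that are circles without vertices. Each edge carries a single essential curve. By hypothesis and compactness, $\theta:R\to\R/2\pi\mathbb Z$ is onto. Let $\widetilde R$ be the corresponding graph for the preimage of $S$ in $\Sigma\times\R$. Its edges carry vertices of $\C$, and translation by $2\pi$ acts on these by $\phi$.

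Let $m$ be the number of vertices of $R$. Let $k$ be the number of components of $R$ in which no vertex has a peripheral curve.

\medskip
\noindent\textbf{Step 1.} $m+2\max\{k,1\}\le2g$.

Let $Y\subset S$ be a regular neighborhood of the union of the leaves that have a nontrivial curve. Suppose that a component of $Y$ contains $v$ nodes and $b$ other figure eights. Each of the latter has exactly one trivial curve. So the component has $b$ boundary circles and Euler characteristic $-v-b$, and twice its genus is $v+2$. The genera of the components sum to at most $g$. Finally, $Y$ is nonempty, and each of the $k$ components above gives a whole component of $Y$.

\medskip
\noindent\textbf{Step 2.} In a compact component of $\widetilde R$ with $l$ vertices, the curves carried by any two edges are at distance at most $l$. If some vertex has a peripheral curve, the distance is at most $l-1$.

Join the edges by a path that passes each vertex at most once. Consecutive edges carry disjoint curves, which proves the first statement. Suppose that the distance is exactly $l\ge1$. Then the path passes all the vertices $v_1,\dots,v_l$, and its edges carry a geodesic $c_0,\dots,c_l$ of $\C$, with $c_{j-1}$ and $c_j$ occurring at $v_j$. Because this is a geodesic, $c_j$ occurs at no vertex other than $v_j$ and $v_{j+1}$. It occurs an even number of times in all, because each edge has two ends. In particular, $c_0$ occurs twice at $v_1$.

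Suppose that $c_{j-1}$ occurs twice at $v_j$. The pants at $v_j$ and the annulus between the two copies of $c_{j-1}$ form a one-holed torus $T\subset\Sigma$ with boundary $c_j$. If $j<l$, then $c_{j+1}$ misses $c_j$ and crosses $c_{j-1}$, so it lies in $T$. The pants at $v_{j+1}$ is then $T$ cut along $c_{j+1}$. Hence $c_{j+1}$ occurs twice at $v_{j+1}$. If $j+1<l$, it also occurs twice at $v_{j+2}$, by parity. By induction, all three curves at each vertex are among the $c_j$, so none is peripheral.

\medskip
\noindent\textbf{Step 3.} Suppose first that a path in $\widetilde R$ joins two levels $\theta_0$ and $\theta_0+2\pi$. We may take it to be embedded, with its interior strictly between these levels. Its interior then embeds in $R$, so it passes at most $m$ vertices. Let $c$ and $c'$ be the curves on its first and last edges. Both $c'$ and $\phi(c)$ occur at level $\theta_0+2\pi$. Thus $d_\C(c,\phi(c))\le m+1\le2g$.

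Otherwise each component of $\widetilde R$ is a copy of a component of $R$, and the images of the components of $R$ are closed intervals that cover the circle. A minimal subcover gives lifts $R_1,\dots,R_r$ of distinct components such that $R_i$ and $R_{i+1}$ meet a common level, where $R_{r+1}$ is the translate of $R_1$ by $2\pi$. Start from a curve $c$ carried by $R_1$ at the level it shares with $R_2$. Step to $R_2$, cross it, step to $R_3$, and so on, finishing at $\phi(c)$ in $R_{r+1}$. Each step between components costs at most one. By Step 2, a component with $l$ vertices costs at most $l+1$ in all, and at most $l$ if it has a peripheral curve. Thus $d_\C(c,\phi(c))\le m+k\le2g$.
\end{proof}

\section{Thin Position}\label{Thin}

In this section we prove the following.

\begin{Thm}\label{ThinThm}
Let $P$ be a Heegaard surface of genus $g$. If $g=0$, then $d_\A(\phi)\le3$. If $g=1$, then $d_\A(\phi)\le4$. If $g\ge2$ and $K$ is not one-bridge with respect to $P$, then $d_\A(\phi)\le 2g+2$.
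\end{Thm}

The first lemma is Gabai's argument \cite{Gabai}, in the form used in \cite{GL,Cengiz}.

\begin{Lem}\label{Level}
Either $K$ can be isotoped into $P$, or $K$ and its pages can be isotoped so that some level $P_s$ is perfect. In the second case, we can arrange that $|P_s\cap K|\ge4$ unless $K$ is one-bridge.
\end{Lem}

\begin{proof}
Consider positions of $K$ that miss the core graphs and for which $f|_K$ is Morse with distinct critical values. Choose one that minimizes the number of pairs consisting of a local minimum and a higher local maximum. There are consecutive critical values $a<b$ with a minimum at $a$ and a maximum at $b$. If the levels between them meet $K$ in only two points, then $K\subset f^{-1}[a,b]$ and $K$ is one-bridge.

For $a<t<b$, an outermost inessential arc $\alpha$ of $P_t$ in a transverse page cuts off a disk. This disk is bounded by $\alpha$ and an arc $\beta\subset K$ whose interior misses $P_t$, and it may contain closed leaves. Call it \emph{high} or \emph{low} according as $\beta$ lies above or below $P_t$.

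Suppose that some $P_t$ has a high disk and a low disk, with boundaries $\alpha_+\cup\beta_+$ and $\alpha_-\cup\beta_-$. Whether or not they lie in the same page, the disks meet only in common endpoints of $\beta_+$ and $\beta_-$. Isotope $K$ across both, replacing $\beta_\pm$ by $\alpha_\pm$. If there are two common endpoints, then $K$ now lies in $P_t$, and we are done. If there is one, tilt $\alpha_+\cup\alpha_-$ to be monotone. This deletes all critical points of $\beta_+\cup\beta_-$. If there is none, perturb $\alpha_+$ to have a single maximum just below $P_t$, and $\alpha_-$ to have a single minimum just above. This lowers a maximum, raises a minimum past it, and possibly deletes other critical points. In both of the last two cases a pair is lost and none is created, contrary to our choice.

So we may assume that no level has both a high and a low disk. Some page leaves the minimum at level $a$ in a direction in which $f$ increases. A transverse level $P_{a'}$ just above $a$ cuts a small low disk from this page. Similarly, some level $P_{b'}$ just below $b$ has a high disk. These disks persist when we apply $(*)$ to $[a',b']$, and the previous paragraph still applies to the perturbed pages. The parameters in $[a',b']$ with a low disk and those with a high disk thus form disjoint, nonempty, open sets. Some $s$ lies in neither set, and $P_s$ is perfect.
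\end{proof}

\begin{Lem}\label{Torus}
If $K$ lies on a Heegaard torus $P$, then $d_\A(\phi)\le3$.
\end{Lem}

\begin{proof}
As $K$ bounds no disk, it is essential in $P$ and is a meridian of neither solid torus. Its exterior $X$ is therefore a union of two Seifert fibered solid tori along the annulus $A=P\cap X$, with regular fibers parallel to $K$. A two-sided essential surface in such a manifold is isotopic to a union of fibers or to a surface transverse to the fibers \cite[Theorem VI.34]{Jaco}. Since $\chi(\Sigma)<0$, we may take a page $\Sigma$ to be transverse to the fibers. It meets both solid tori in disks, so some arc $\alpha$ of $A\cap\Sigma$ is essential. The first return map $\rho$ along the fibers permutes the arcs of $A\cap\Sigma$. Hence $d_\A(\alpha,\rho(\alpha))\le1$, where we choose $Z$ off $A$.

A fiber in $\partial X$ runs once along $K$. Straightening its segments between successive returns into meridians therefore gives an isotopy from $\rho$ to $\phi$ that rotates $\partial\Sigma$ by at most one turn. During this isotopy each endpoint of the image of $\alpha$ crosses $Z$ at most once. The arcs just before and after such a crossing have disjoint representatives. Thus $d_\A(\rho(\alpha),\phi(\alpha))\le2$.
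\end{proof}

\begin{proof}[Proof of Theorem \ref{ThinThm}]
Suppose that $K$ can be isotoped into $P$. Then $g\ne0$, since $K$ bounds no disk. The case $g=1$ is Lemma \ref{Torus}. For $g\ge2$ there is nothing to prove, since tilting $K$ shows that it is one-bridge.

Otherwise Lemma \ref{Level} and Proposition \ref{Arcs} give $d_\A(\phi)\le4+4(g-1)/n$, with $n\ge2$ if $K$ is not one-bridge. The right side is less than $4$ for $g=0$, equals $4$ for $g=1$, and is at most $2g+2$ for $g,n\ge2$.
\end{proof}

\section{One-Bridge Fibered Knots}\label{OneBridge}

It remains to prove the next theorem and to identify the surface it provides.

\begin{Thm}\label{BridgeThm}
Let $K$ be one-bridge with respect to a Heegaard surface $P$ of genus $g$. If $d_\C(\phi)>2g+2$, then $P$ is isotopic to a surface that separates spines of two distinct pages.
\end{Thm}

We use two properties of spines. A spine meets every essential curve in its page, and hence every other spine of that page. Also, a disjoint collection of inessential arcs and curves lies in a union of disks and a collar of the boundary, so it misses some spine.

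\begin{proof}
Push the minimum of $K$ down onto $f^{-1}(0)$ and the maximum up onto $f^{-1}(1)$. Then $K$ meets each $P_t$, $0<t<1$, transversely in two points. Label $t$ with $U$ if $U_t$ contains a spine of some page, and with $V$ if $V_t$ does. Both conditions are open. A level with both labels separates two spines, which must lie in distinct pages. So we suppose that there is no such level, and seek a contradiction.

By general position, some spine misses both core graphs. Thus some $a$ near $0$ has label $V$ and some $b$ near $1$ has label $U$. Apply $(*)$ to $[a,b]$; we may still suppose that no level has both labels. By connectedness, some $s\in(a,b)$ is unlabelled. Every page transverse to $P_s$ then contains an essential leaf. If $P_s$ is generic, this contradicts Proposition \ref{Curves}.

Otherwise let $\Sigma_\psi$ be the exceptional page. We claim that it contains an essential curve $c$ disjoint from $P_s$. Let $N$ be a regular neighborhood in $\Sigma_\psi$ of the graph $K\cup(P_s\cap\Sigma_\psi)$. This graph has two trivalent vertices and at most two four-valent ones. So the component of $N$ containing $K$ has $\chi\ge-3$ and at least two boundary circles, while the others have $\chi\ge-2$ and nonempty boundary. All components therefore have genus at most one. If some curve of $\partial N$ is essential, take it as $c$. If not, one of the pieces into which $\partial N$ cuts the page has genus $g(\Sigma)\ge2$. That piece lies outside $N$, and we choose $c$ in it.

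By symmetry assume that $c\subset V_s$. Choose a small interval $J$ about $\psi$, with transverse end pages, such that the copy of $c$ in each page of $J$ lies in $V_s$. Take $t$ slightly greater than $s$, so that $P_t$ is generic and all these copies lie in $V_t$. A page in $J$ has no spine in $U_t$, since a spine meets the copy of $c$. It has no spine in $V_t$, since $V_t\subset V_s$. Outside $J$ the tangencies of $P_s$ are nondegenerate and lie in distinct pages, so there $P_t$ has the same sequence of intersection patterns as $P_s$. Thus every page transverse to $P_t$ contains an essential leaf. This again contradicts Proposition \ref{Curves}.
\end{proof}

\begin{Lem}\label{Product}
If a closed connected surface $S$ separates spines $\Gamma,\Gamma'$ of two distinct pages, then $g(S)\ge g(Q)$. If equality holds, or if $S$ is incompressible in $M\setminus(\Gamma\cup\Gamma')$, then $S$ is isotopic to $Q$.
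\end{Lem}

\begin{proof}
Form $Q$ from two pages that separate the given ones. Its handlebodies are regular neighborhoods of $\Gamma$ and $\Gamma'$, so $M\setminus(\Gamma\cup\Gamma')\cong Q\times\R$. A connected, homologically nontrivial surface in $Q\times\R$ projects to $Q$ with nonzero degree, and so has genus at least $g(Q)$. This applies to $S$, which separates the two ends. A compression of $S$ in $Q\times\R$ would leave a homologically nontrivial component of smaller genus. Hence $S$ is incompressible there if $g(S)=g(Q)$. Finally, a closed connected incompressible surface of positive genus in $Q\times\R$ is isotopic to $Q\times\{0\}$, by Waldhausen \cite[Proposition 3.1]{Wald}.
\end{proof}

This completes the proof of Theorem \ref{Main}.

\section{Heegaard Surfaces of Small Genus}\label{Small}

A Heegaard surface is \emph{strongly irreducible} if any two compressing disks on opposite sides meet. For Theorem \ref{Stab} we need two classical results.

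\begin{enumerate}
\item[(a)] An unstabilized Heegaard surface of genus at least two in a closed irreducible manifold is strongly irreducible, or else it can be compressed to give an incompressible surface of smaller positive genus \cite{WaldS}, \cite[Theorem 3.1]{CG}.
\item[(b)] If a compact manifold has a strongly irreducible Heegaard surface that compresses to both sides, then its boundary is incompressible \cite[Theorem 2.1]{CG}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{Stab}]
By Theorem \ref{Main}, $Q$ has minimal genus. It suffices to show that an unstabilized Heegaard surface $P$ of genus at most $h$ is isotopic to $Q$.

By Corollary \ref{Sphere}, $M$ is irreducible. Suppose that it contains a closed, connected, orientable, incompressible surface $S$ with $1\le g(S)\le h$. Make $S$ generic, with $|S\cap K|$ minimal. If $|S\cap K|\ge4$, then Lemma \ref{Minimal} and Proposition \ref{Arcs} give $d_\A(\phi)\le2h+2$. If $|S\cap K|\le2$, note that $S$ meets every spine, because the complement of a spine is an open handlebody. Then Proposition \ref{Curves} gives $d_\C(\phi)\le2h+2$. Both bounds contradict the hypothesis, so $P$ is strongly irreducible by (a).

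By Theorems \ref{ThinThm} and \ref{BridgeThm}, we may assume that $P$ separates spines $\Gamma$ and $\Gamma'$ of two pages. By Lemma \ref{Product}, it remains to show that $P$ is incompressible in their complement. Suppose instead that the handlebody $U$ containing $\Gamma$, say, has an essential disk that misses $\Gamma$. Cut along such disks for as long as possible, each time keeping the piece that contains $\Gamma$. After shrinking the last piece slightly, we obtain a handlebody $U_0\subset\operatorname{int}U$ of smaller genus whose boundary is incompressible in $U_0\setminus\Gamma$.

Now $U\setminus\operatorname{int}U_0$ is a compression body and is not a product. So $P$ is a strongly irreducible Heegaard surface of $M\setminus\operatorname{int}U_0$, and $\partial U_0$ is incompressible in this manifold by (b). Lemma \ref{Product} shows that $\partial U_0$ is isotopic to $Q$. But $Q$ compresses to both sides, a contradiction.
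\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} D. Bachman and S. Schleimer, \emph{Surface bundles versus Heegaard splittings}, Comm. Anal. Geom. \textbf{13} (2005), 903--928.

\bibitem{CG} A. Casson and C. McA. Gordon, \emph{Reducing Heegaard splittings}, Topology Appl. \textbf{27} (1987), 275--283.

\bibitem{Cengiz} M. Cengiz, \emph{Heegaard genus and complexity of fibered knots}, arXiv:1912.13019.

\bibitem{Cerf} J. Cerf, \emph{La stratification naturelle des espaces de fonctions diff\'erentiables r\'eelles et le th\'eor\`eme de la pseudo-isotopie}, Publ. Math. IH\'ES \textbf{39} (1970), 5--173.

\bibitem{Gabai} D. Gabai, \emph{Foliations and the topology of $3$-manifolds. III}, J. Differential Geom. \textbf{26} (1987), 479--536.

\bibitem{GL} C. McA. Gordon and J. Luecke, \emph{Knots are determined by their complements}, J. Amer. Math. Soc. \textbf{2} (1989), 371--415.

\bibitem{Hatcher} A. Hatcher, \emph{On triangulations of surfaces}, Topology Appl. \textbf{40} (1991), 189--194.

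\bibitem{IK} T. Ito and K. Kawamuro, \emph{Essential open book foliation and fractional Dehn twist coefficient}, arXiv:1208.1559.

\bibitem{Jaco} W. Jaco, \emph{Lectures on three-manifold topology}, CBMS Regional Conference Series in Mathematics 43, Amer. Math. Soc., 1980.

\bibitem{JohnsonFlip} J. Johnson, \emph{Flipping and stabilizing Heegaard splittings}, arXiv:0805.4422.

\bibitem{JohnsonOB} J. Johnson, \emph{Heegaard splittings and open books}, arXiv:1110.2142.

\bibitem{Stas} A. Stas, \emph{Translation distance bounds for fibered $3$-manifolds with boundary}, arXiv:1902.06388.

\bibitem{Wald} F. Waldhausen, \emph{On irreducible $3$-manifolds which are sufficiently large}, Ann. of Math. (2) \textbf{87} (1968), 56--88.

\bibitem{WaldS} F. Waldhausen, \emph{Heegaard-Zerlegungen der $3$-Sph\"are}, Topology \textbf{7} (1968), 195--203.

\end{thebibliography}

\end{document}
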